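\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\toP}{\overset{P}{\longrightarrow}}
\allowdisplaybreaks

\title{Gibbs measures with disordered multilinear forms:\\ toughness and the Parisi formula}
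\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Gibbs measures whose $v$-spin couplings are products of entries of one random matrix along the edges of a graph $H$. Such a model has about $n^v$ couplings but only $n^2$ independent variables. We prove that its free energy is given by the Parisi formula of the Gaussian $v$-spin model, at every temperature and for every compactly supported base measure, if and only if $H$ is $1$-tough in the sense of Chv\'atal. For an arbitrary $H$, we determine every $\ell^p$ injective norm of the coupling tensor up to logarithms. On the cube, the exponent is governed by the scattering number of $H$. Both results also hold for hypergraphs. As an application we find, for every graph $H$, the noise exponent at which the mean-field formula for graphon couplings breaks down. For a class containing all cliques and cycles, we compute the free energy at the critical noise level.
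\end{abstract}

\noindent\textit{MSC2020 subject classifications.} Primary 82B44; secondary 60B20, 05C80.

\section{Introduction}
Let $\mu$ be a non-degenerate probability measure on $\R$, and let $H=(V,E)$ be a graph with $v$ vertices and $e(H)\ge1$ edges. A symmetric $n\times n$ matrix $Q_n$ defines a multilinear form and a free energy by
\begin{equation}\label{eq:U}
\U_n(x;Q_n):=\frac1{n^v}\sum_{\phi}\prod_{a\in V}x_{\phi(a)}\prod_{\{a,b\}\in E}Q_n(\phi(a),\phi(b)),\qquad
Z_n(\theta):=\frac1n\log\int e^{n\theta\U_n(x;Q_n)}\,d\mu^{\otimes n}(x).
\end{equation}
Here and below, $\phi$ runs over the injections $V\to[n]$. Bhattacharya, Deb and Mukherjee \cite{BDM,BDM0} analyzed this model when $Q_n$ converges in cut norm to a kernel $W$. Under integrability conditions on $Q_n$ and $\mu$, which hold if both are bounded, they obtained the mean-field formula
\begin{equation}\label{eq:MF}
Z_n(\theta)\to\sup_f\Big\{\theta G_W(f)-\int_0^1 I(f(u))\,du\Big\},\qquad
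G_W(f):=\int_{[0,1]^V}\prod_{\{a,b\}\in E}W(u_a,u_b)\prod_{a\in V}f(u_a)\,du_a,
\end{equation}
where $I$ is the Cram\'er rate function of $\mu$. They asked what can be said outside the cut norm setting, and for more general tensors.

We study the case where $Q_n$ contains centered noise, which the cut limit does not record, at a strength that affects the free energy. Two examples show the difficulty. Let $J$ be a Wigner matrix.
\begin{itemize}
\item For $H=K_2$, the Hamiltonian $n^{-1/2}\sum J_{ij}x_ix_j$ is the Sherrington--Kirkpatrick model. Its couplings are independent, and the Parisi formula gives its free energy.
\item For $H=K_3$, the Hamiltonian $n^{-1}\sum J_{ij}J_{jk}J_{ki}x_ix_jx_k$ has the covariance of a $3$-spin glass, but its couplings are far from independent. If the entries of $J$ are signs, the four couplings on any four sites multiply to $1$.
\end{itemize}
After normalization, all connected graphs on $v$ vertices give the same covariance. We show that they do not give the same free energy.

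\medskip\noindent\textbf{Our Contributions:}

(a) For every $H$, we find the order of the maximum of the Hamiltonian over each $\ell^p$ ball, up to logarithms (Theorem \ref{thm:norm}).

(b) For tough $H$, we show that the couplings can be replaced by independent Gaussians, for arbitrary reference measures and jointly for several graphs (Theorem \ref{thm:equiv}).

(c) We prove that the Parisi formula holds for all bounded spins and all temperatures if and only if $H$ is tough (Theorem \ref{thm:parisi}).

(d) We find the noise exponent at which \eqref{eq:MF} fails, and for a class of graphs we give the formula that replaces it at the critical level (Theorem \ref{thm:graphon}).

\subsection{Main results}\label{sec:main}
The results of this subsection allow $H$ to be a hypergraph, so that the disorder may be a tensor.

\begin{defn}[Patterns and toughness]
A \emph{pattern} $H=(V,E)$ is a finite set $V$ together with a family $E$ of distinct subsets of size at least $2$, called edges. Unless stated otherwise, $E\neq\emptyset$. Two vertices are adjacent if some edge contains both. For $S\subseteq V$, let $\kappa(H-S)$ be the number of components of the adjacency graph restricted to $V\setminus S$. For $p\in[1,\infty]$, set
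\[
s_p(H):=\max_{S\subseteq V}\Big\{\kappa(H-S)-\Big(1-\frac2p\Big)|S|\Big\}.
\]
We call $H$ \emph{tough} if it is connected and $\kappa(H-S)\le|S|$ for all $S\ne\emptyset$. We call it \emph{$\ell^p$-tough} if it is connected and $\kappa(H-S)<1+(1-2/p)|S|$ for all $S\neq\emptyset$.
\end{defn}

For graphs, tough means $1$-tough in the sense of Chv\'atal \cite{Chv}, and $s_\infty(H)$ is the larger of $1$ and Jung's scattering number \cite{Jung}. If $H$ is $\ell^p$-tough, then $p>2$ and $H$ is tough. Conversely, a tough pattern is $\ell^p$-tough for every $p>v$. Indeed, if $\kappa(H-S)=|S|$ then $2|S|\le v<p$, and if $\kappa(H-S)<|S|$ then $|S|<p$ suffices.

\begin{defn}[Disordered forms]
Let $(J_u)$, indexed by the subsets $u\subseteq[n]$ of size at least $2$, be i.i.d.\ with a fixed subgaussian law of mean $0$ and variance $1$. Put $J_\phi:=\prod_{e\in E}J_{\phi(e)}$. Independently, attach an i.i.d.\ standard Gaussian to each family of subsets of $[n]$, and let $g_\phi$ be the one attached to the copy $\{\phi(e):e\in E\}$. For $\bx=(x^a)_{a\in V}\in(\R^n)^V$, set
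\[
T_H(\bx):=n^{-\frac{v+1}2}\sum_\phi J_\phi\prod_{a\in V}x^a_{\phi(a)},\qquad
\HH_n(x):=\frac{n\,T_H(x,\dots,x)}{\sqrt{\aut(H)}},\qquad
F_n(\beta):=\frac1n\log\int e^{\beta\HH_n}d\mu^{\otimes n},
\]
where $\aut(H)$ is the number of automorphisms of $H$. A tilde, as in $\wt T_H,\wt\HH_n,\wt F_n$, means that $J_\phi$ is replaced by $g_\phi$.
\end{defn}

If $H$ is connected, then both $\HH_n$ and $\wt\HH_n$ have covariance
\begin{equation}\label{eq:cov}
n^{1-v}\sum_\phi\prod_{a\in V}x_{\phi(a)}y_{\phi(a)}.
\end{equation}
For bounded spins this equals $n(x\cdot y/n)^v+O(1)$, so $\wt\HH_n$ is the Gaussian $v$-spin model.

We write $|x|_p:=(n^{-1}\sum_i|x_i|^p)^{1/p}$ and $|x|_\infty:=\max_i|x_i|$. Let $B_p$ be the unit ball of $|\cdot|_p$, and let $\|T\|_p:=\sup_{\bx\in B_p^V}|T(\bx)|$. Constants $c,C>0$ do not depend on $n$, which is always taken large. The abbreviation w.h.p.\ means with probability tending to one.

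\subsubsection{The order of the Hamiltonian}

\begin{thm}[Injective norms]\label{thm:norm}
For every pattern $H$ and every $p\in[1,\infty]$, the following hold.

(i) $\E\|T_H\|_p\le(\log n)^C\,n^{(s_p(H)-1)/2}$.

(ii) $\displaystyle\lim_{\vep\to0}\liminf_{n\to\infty}\P\Big(\sup_{x\in B_p}|T_H(x,\dots,x)|\ge\vep\, n^{(s_p(H)-1)/2}\Big)=1$.

(iii) If $H$ is $\ell^p$-tough, then $\|T_H\|_p\le C$ w.h.p.
\end{thm}

The exponent has a simple interpretation. Place the vertices of $S$ at fixed sites, which we call \emph{hubs}. Each hub loses a factor $\sqrt n$, as its position is no longer summed over, and gains $n^{1/p}$ from its spin. The components of $H-S$ can now be optimized separately, and each gains a factor $\sqrt n$. Part (i) says that, up to logarithms, no configuration does better.

\subsubsection{Gaussian equivalence and the Parisi formula}

\begin{thm}[Gaussian equivalence]\label{thm:equiv}
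Let $p\in(2,\infty]$ and let $H_1,\dots,H_r$ be $\ell^p$-tough patterns. For $\omega=(\bx_1,\dots,\bx_r)\in\Omega:=\prod_jB_p^{V(H_j)}$, put $\bT(\omega):=(T_{H_j}(\bx_j))_{j\le r}$. Let $\Phi:\R^r\to\R$ be continuous.

(i) For any deterministic probability measures $\nu_n$ on $\Omega$,
\[
\frac1n\log\int e^{n\Phi(\bT)}d\nu_n-\frac1n\log\int e^{n\Phi(\wt\bT)}d\nu_n\toP0 .
\]

(ii) For any deterministic non-empty sets $\Omega_n\subseteq\Omega$, we have $\sup_{\Omega_n}\Phi(\bT)-\sup_{\Omega_n}\Phi(\wt\bT)\toP0$.
\end{thm}

The measures $\nu_n$ need not be products, and no convexity is assumed. The theorem therefore applies to mixed models, multi-species models, and systems of replicas with constrained overlaps. To write the limit for product measures, we introduce the functional that takes the place of the entropy in \eqref{eq:MF}.

\begin{defn}[Parisi entropy]
Let $\mu$ have compact support, and put $\xi(q):=\beta^2q^v$. Let $\mathfrak R$ be the Ruelle probability cascade whose overlap $\alpha\wedge\alpha'$ is uniform on $[0,1]$ (see \cite{Pan}). For a left-continuous non-decreasing $\pi:[0,1]\to[0,\infty)$, let $z^\pi(\alpha)$ be the centered Gaussian process with covariance $\xi'(\pi(\alpha\wedge\alpha'))$, and set
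\[
\Psi_\pi(h,\lambda):=\E\log\iint\exp\Big((z^\pi(\alpha)+h)x+\big(\lambda-\tfrac12\xi'(\pi(1))\big)x^2\Big)d\mu(x)\,d\mathfrak R(\alpha).
\]
For a measurable function $f$ from $[0,1]$ to the convex hull of the support of $\mu$, define
\[
\cS_\beta(f):=\sup_{q\ge0}\ \inf_{\pi,h,\lambda}\Big\{\int_0^1\big[\Psi_\pi(h(u),\lambda)-h(u)f(u)\big]du-\lambda q+\frac{\xi(q)}2+\frac{v-1}2\int_0^1\xi(\pi(s))\,ds\Big\},
\]
where $h\in L^\infty[0,1]$ and $\lambda\in\R$. Finally, put $\mathcal P(\beta,\mu):=\sup_f\cS_\beta(f)$.
\end{defn}

The number $\mathcal P(\beta,\mu)$ is the Parisi formula for the limit of $\wt F_n(\beta)$ (see Lemma \ref{lem:gauss}). It depends on $H$ only through $v$.

\begin{thm}[Parisi formula]\label{thm:parisi}
Let $H$ be a pattern.

(i) Suppose $H$ is tough, and $\int e^{\delta|x|^p}d\mu<\infty$ for some $\delta>0$ and $p\in(v,\infty)$. Then $F_n(\beta)-\wt F_n(\beta)\toP0$ for every $\beta\in\R$. If $\mu$ has compact support, then
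\begin{equation}\label{eq:parisi}
F_n(\beta)\toP\mathcal P(\beta,\mu).
\end{equation}

(ii) Suppose $H$ is not tough. Then there is a measure $\mu$ supported on four points for which \eqref{eq:parisi} fails at $\beta=1$ or at $\beta=-1$.
\end{thm}

\begin{remark}
Every Hamiltonian graph is tough, and so are $K_2$ and the Petersen graph. For $a\le b$ we have $s_\infty(K_{a,b})=\max(1,b-a)$, and $K_{a,b}$ is tough exactly when $a=b$. Thus $K_{2,3}$ is $2$-connected and has the same exponent as the Gaussian $5$-spin model, and yet it falls under part (ii).
\end{remark}

\subsection{Examples}\label{sec:ex}

\subsubsection{Signed subgraph counts}
Let $J$ be the $\pm1$ adjacency matrix of $G(n,1/2)$. Let $\mathsf E_3$ be the limiting ground state energy of the Ising model with covariance $n(x\cdot y/n)^3$, which is computed in \cite{AC17}. Theorem \ref{thm:equiv}(ii) gives
\[
\frac1{n^2}\max_{x\in\{-1,1\}^n}\sum_{i<j<k}J_{ij}J_{jk}J_{ki}\,x_ix_jx_k\toP\frac{\mathsf E_3}{\sqrt6}.
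\]
One can also take $r=2$, $\Phi=\min$, and let $\Omega_n$ consist of the pairs of configurations with overlap in a given interval. This transfers every overlap gap of the Gaussian model to every tough pattern.

\subsubsection{Graphons with noise}
Now let $H$ be a graph with maximum degree $\Delta$, and set
\[
\varrho(H):=\max_{F\subseteq H,\ |V(F)|\ge2}\frac{e(F)}{|V(F)|-1},\qquad d_H:=\max\{\Delta,\,2\varrho(H)\}.
\]
The graph $H$ is \emph{strictly $1$-balanced} if $F=H$ is the only maximizer. In \eqref{eq:U}, take
\[
Q_n=A_n+\sigma_nJ,\qquad\sigma_n\ge0,
\]
where the $A_n$ are deterministic symmetric matrices with uniformly bounded entries that converge in cut norm to $W$.

\begin{thm}\label{thm:graphon}
Suppose $\mu$ has compact support and $\theta\ne0$.

(i) If $\sigma_n\le n^{1/d_H-\vep}$ for some $\vep>0$, then \eqref{eq:MF} holds in probability.

(ii) If $\sigma_nn^{-1/d_H}\to\infty$ and the off-diagonal entries of $A_n$ are bounded below by a positive constant, then $Z_n(\theta)+Z_n(-\theta)\to\infty$ in probability.

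(iii) Suppose $\sigma_nn^{-1/d_H}\to\sigma_*<\infty$, the graph $H$ is strictly $1$-balanced, and $2\varrho(H)>\Delta$. Then
\[
Z_n(\theta)\toP\sup_f\big\{\theta G_W(f)+\cS_\beta(f)\big\},\qquad\text{where }\beta:=\theta\,\sigma_*^{e(H)}\sqrt{\aut(H)} .
\]
\end{thm}

\begin{remark}
Part (iii) applies to every $\Delta$-regular, $\Delta$-edge-connected graph, with $d_H=\Delta v/(v-1)$. For $K_v$, the critical noise level is $n^{1/v}$. The normalized cut norm of $J$ is $O_P(n^{-1/2})$, so $Q_n$ converges to $W$ in cut norm as long as $\sigma_n=o(\sqrt n)$. Moreover $d_H>2$ unless $H$ is a disjoint union of paths. For all other graphs, the mean-field formula thus fails while the cut limit is still $W$.
\end{remark}

\subsection{Connections to previous literature}
The model \eqref{eq:U} is that of \cite{BDM,BDM0}. General criteria for the mean-field approximation are given in \cite{CD,BM,Eld}. The Parisi formula is due to Guerra, Talagrand and Panchenko \cite{Gue,Tal,Pan}. We use the version of H.-B.~Chen \cite{Chen}, which builds on \cite{CM} and allows an additional mean-field interaction. The Gaussian variational formula in this paper is a consequence of his theorem.

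Universality of the free energy for independent couplings was proved in \cite{CH,Cha}, and for spherical models in \cite{SS,Kim}. Independent couplings correspond to a pattern with a single edge. Nourdin, Peccati and Viens \cite{NPV} treat the Sherrington--Kirkpatrick model with weakly dependent couplings on Wiener space. Our replacement step is modeled on Hu and Lu \cite{HL} and on Montanari and Saeed \cite{MS}, who derive universality from pointwise normality of independent feature vectors. In our setting the rows are dependent, and the local fields are polynomials with heavy tails.

The tensor $(J_\phi)$ is a higher order analogue of a graph matrix. Operator norms of graph matrices are governed by minimum vertex separators \cite{AMP,BLNH}, and their logarithmic factors were recently determined in \cite{XFQT}. These results control the flattenings of $T_H$. For $K_3$, flattening gives only $\|T_H\|_\infty\le n^{1/2+o(1)}$, whereas the true order is $1$. Sums of $J_\phi$ over product sets were bounded in terms of matchings of $H$ in \cite{RPR}. For fixed $\bx$, the tails of $T_H(\bx)$ are controlled by \cite{Lat,AW}. However, a direct union bound cannot prove Theorem \ref{thm:norm}. For Gaussian $J$, raising the entries on one copy of $H$ to $\sqrt n$ has probability $e^{-O(n)}$, and this already makes $T_{K_4}$ of order $\sqrt n$. We are not aware of earlier work that links toughness to random tensors or spin glasses.

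\subsection{Proof overview and future scope}
The argument has three steps.

Step (i). We bound the form on vectors of prescribed support sizes by eliminating the vertices of $H$ one at a time. Take a vertex with the largest support. Outside a set of half that size, all its local fields are typical. We either pass to this smaller set, or merge the edges at the vertex into one auxiliary Gaussian tensor. The Gaussian tensors are measured in a moment that matches the current support size, while the original disorder stays frozen. Halving the moment costs $\sqrt2$ per Gaussian tensor, and there is one tensor for each component of the eliminated set. This is how $\kappa(H-S)$ enters. Discarding few atypical sites is in the spirit of the deletion method \cite{JR}, and representing a Euclidean norm by a high Gaussian moment is familiar from \cite{Lat}.

Step (ii). We reveal $J$ one row at a time, and show that the local fields created by a new row are asymptotically Gaussian, uniformly over all configurations. Their moments are forms on patterns glued from copies of $H$. By Step (i) and toughness, only the Wick pairings survive.

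Step (iii). Toughness also makes sparse sets of sites negligible. This allows us to truncate the local fields and apply Lindeberg's method.

Several questions remain. We do not identify the limiting free energy for patterns that are not tough, nor the critical limit in Theorem \ref{thm:graphon} outside the class in part (iii). We also leave open the optimal power of $\log n$ in Theorem \ref{thm:norm}(i), and the case of sparse disorder.

\subsection{Outline of the paper}
Section \ref{sec:pf} deduces the results of Section \ref{sec:main} from four lemmas, and Section \ref{sec:pfex} proves Theorem \ref{thm:graphon}. The three main lemmas are proved in Section \ref{sec:lem}. The fourth concerns only the Gaussian model and is proved in the Appendix.

\section{Proof of Main Results}\label{sec:pf}
Put $L_n:=\exp(\sqrt{\log n})$. Call a vector \emph{sparse} if it has at most $n/L_n$ non-zero entries.

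\begin{lmm}[Upper bound]\label{lem:up}
Let $H$ be a pattern, possibly without edges, and let $p\in[1,\infty]$. Let $\psi_e$, $e\in E$, be fixed polynomials with $\E\psi_e(J_u)=0$, and let $w$ be deterministic with $|w|\le1$. Set
\[
T(\bx):=n^{-\frac{v+1}2}\sum_\phi w(\phi)\prod_{e\in E}\psi_e(J_{\phi(e)})\prod_{a\in V}x^a_{\phi(a)} .
\]

(i) We have $\E\|T\|_p\le(\log n)^Cn^{(s_p(H)-1)/2}$.

(ii) If $H$ is $\ell^p$-tough, then $\E\sup\{|T(\bx)|:\bx\in B_p^V,\text{ some }x^a\text{ is sparse}\}\to0$.
\end{lmm}

\begin{lmm}[Lower bound]\label{lem:low}
Let $F$ be a pattern on $V$ with $E(F)\subseteq E$, and let $S\subseteq V$. Let $Q_u=A_u+\sigma J_u$, with $A$ deterministic and $\sigma>0$. Assume either that $A=0$ and $F=H$, or that all $A_u\in[1/K,K]$. Put $P(x):=\sum_\phi\prod_{e\in E}Q_{\phi(e)}\prod_ax_{\phi(a)}$. There is $c>0$, independent of $\sigma$ and of $\Lambda\ge1$, such that
\[
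\P\Big(\max_{x\in[-\Lambda,\Lambda]^v\times[-1,1]^{n-v}}|P(x)|\ge c\,\sigma^{e(F)}\Lambda^{|S|}\,n^{(v-|S|+\kappa(F-S))/2}\Big)\ge c .
\]
\end{lmm}

For the next lemma, fix $p>2$ and a finite list of tough patterns, and put $\cK:=\{x\in B_p:|x|_\infty\le L_n\}$. A \emph{probe} $\tau=(H,a,\bx)$ consists of a pattern from the list, a root $a\in V$, and $\bx\in\cK^V$. Its \emph{local field} at site $i$ is
\begin{equation}\label{eq:field}
m_i^\tau:=n^{-\frac{v-1}2}\sum_{\phi:\ \phi(a)=i=\max\phi}J_\phi\prod_{b\ne a}x^b_{\phi(b)},\qquad\text{so that}\qquad
T_H(\bx)=\frac1n\sum_{a\in V}\sum_{i=1}^nx_i^a\,m_i^{(H,a,\bx)} .
\end{equation}
Let $\cF_i:=\sigma(J_u:u\subseteq[i])$ and $\bar m_i^\tau:=\min(|m_i^\tau|,L_n)$. The Gaussian processes $(\wt m_i^\tau)_\tau$ are independent for different $i$, and their variances are bounded. Let $d_{\rm BL}$ denote the bounded Lipschitz metric.

\begin{lmm}[Local fields]\label{lem:clt}
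(i) For every fixed $k$,
\[
\max_{i\le n}\ \sup_{\tau_1,\dots,\tau_k}d_{\rm BL}\Big(\mathrm{Law}\big((m_i^{\tau_j})_{j\le k}\,\big|\,\cF_{i-1}\big),\ \mathrm{Law}\big((\wt m_i^{\tau_j})_{j\le k}\big)\Big)\toP0 .
\]

(ii) There is $c>0$ such that w.h.p.\ $\E[\exp(c(\bar m_i^\tau)^2)\mid\cF_{i-1}]\le2$ for all $i$ and all $\tau$.
\end{lmm}

\begin{lmm}[Gaussian model]\label{lem:gauss}
Let $\mu$ have compact support and let $H$ be connected. Then $\wt F_n(\beta)\to\mathcal P(\beta,\mu)$ in $L^1$. If moreover $H$ is a graph and $A_n$ is as in Theorem \ref{thm:graphon}, then in $L^1$,
\[
\frac1n\log\int e^{\beta\wt\HH_n(x)+n\theta\U_n(x;A_n)}d\mu^{\otimes n}(x)\to\sup_f\{\theta G_W(f)+\cS_\beta(f)\}.
\]
\end{lmm}

\subsection{Proof of Theorem \ref{thm:norm}}
\emph{(i)} This is a special case of Lemma \ref{lem:up}(i).

\emph{(ii)} Choose $k$ disjoint groups of $\lfloor n/k\rfloor$ sites. In each group, apply Lemma \ref{lem:low} with $A=0$, $\sigma=1$, $\Lambda=n^{1/p}$ and a set $S$ attaining $s_p(H)$. The vectors that occur, extended by zero, satisfy $|x|_p\le v+1$. The groups are independent. Hence the supremum is at least $c_kn^{(s_p(H)-1)/2}$ with probability at least $1-(1-c)^k$. Now let $k\to\infty$.

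\emph{(iii)} Fix $\vep\in(0,1)$. Since $\cK$ is a symmetric convex body, there is $\cN\subseteq\cK$ with $|\cN|\le(3/\vep)^n$ and $\cK\subseteq\cN+\vep\cK$. Let $\mathcal E_i\in\cF_{i-1}$ be the event that the bound in Lemma \ref{lem:clt}(ii) holds at site $i$. Successive conditioning gives $\E\prod_i\mathbf 1_{\mathcal E_i}\exp(c(\bar m_i^\tau)^2)\le2^n$. By Markov's inequality and a union bound, there is $K=K(\vep)$ such that w.h.p.
\begin{equation}\label{eq:l2}
\sum_{i=1}^n(\bar m_i^\tau)^2\le Kn\qquad\text{for every probe whose vectors lie in }\cN .
\end{equation}
For such a probe, the set $I:=\{i:|m_i^\tau|>L_n\}$ has at most $Kn/L_n^2$ elements, so $x^a\mathbf 1_I$ is sparse. Apply Lemma \ref{lem:up}(ii) with $w(\phi)=\mathbf 1\{\phi(a)=\max\phi\}$. Uniformly over these probes, we obtain
\begin{equation}\label{eq:hub}
\frac1n\Big|\sum_{i\in I}x_i^am_i^\tau\Big|=o_P(1).
\end{equation}
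By \eqref{eq:field}, \eqref{eq:l2}, \eqref{eq:hub} and the Cauchy--Schwarz inequality, $\max_{\cN^V}|T_H|\le v\sqrt K+o_P(1)$. For $\vep=1/(2v)$, multilinearity gives $\sup_{\cK^V}|T_H|\le2\max_{\cN^V}|T_H|$. Finally, separating the entries larger than $L_n$ in absolute value writes each $x\in B_p$ as a vector of $\cK$ plus a sparse vector of $B_p$. By Lemma \ref{lem:up}(ii), removing the sparse parts changes $T_H$ by $o_P(1)$, uniformly. \qed

\subsection{Proof of Theorem \ref{thm:equiv}}
We first note that the estimates just used also hold in the Gaussian model. With any deterministic weight $|w|\le1$, the Gaussian form has variance $O(1/n)$ at each point of $B_2^V$. By a net argument, it is bounded on $B_2^V$ w.h.p. A sparse $x\in B_p$ has $|x|_2\le L_n^{1/p-1/2}\to0$, so the conclusion of Lemma \ref{lem:up}(ii) holds in probability. The analogue of Lemma \ref{lem:clt}(ii) is immediate. Hence \eqref{eq:l2} and \eqref{eq:hub} hold for $\wt m_i^\tau$ too.

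\emph{(i) Reduction to a net.} Both $\bT$ and $\wt\bT$ are bounded on $\Omega$ w.h.p. We may therefore assume that $\Phi$ is smooth with compact support. Remove the sparse part of each vector and round the remainder to $\cN$, as above. This changes $\bT$ and $\wt\bT$ by at most $C\vep+o_P(1)$, uniformly. Since $\vep$ is arbitrary, we may assume that $\nu_n$ is supported on tuples of vectors from $\cN$.

\emph{Truncation.} Let $[y]_R:=\max(-R,\min(y,R))$. Let $D_i(\omega)\in\R^r$ be the vector whose coordinate for $(H,\bx)=(H_j,\bx_j)$ is
\[
\sum_{a\in V}[x_i^a]_R\,\big[m_i^{(H,a,\bx)}\big]_R .
\]
For a given probe, put $I':=\{i:|x_i^a|>R\text{ or }|m_i^\tau|>R\}$. By \eqref{eq:l2}, $|I'|\le(K+1)n/R^2$. By \eqref{eq:hub} and H\"older's inequality,
\[
\frac1n\Big|\sum_i\big(x_i^am_i^\tau-[x_i^a]_R[m_i^\tau]_R\big)\Big|\le o_P(1)+\frac1n\sum_{i\in I'}|x_i^a|\,\bar m_i^\tau\le o_P(1)+\sqrt K\Big(\frac{K+1}{R^2}\Big)^{\frac12-\frac1p}.
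\]
The last term vanishes as $R\to\infty$, and the same estimate holds in the Gaussian model. It thus suffices to show, for fixed $R$, that $Y_n-Y_0\toP0$, where
\[
Y_i:=\frac1n\log\int\exp\Big(n\Phi\Big(\frac1n\sum_{j\le i}D_j+\frac1n\sum_{j>i}\wt D_j\Big)\Big)d\nu_n .
\]

\emph{Replacement.} Fix $i$ and put $\bT^\circ:=n^{-1}(\sum_{j<i}D_j+\sum_{j>i}\wt D_j)$. Let $Y^\circ$ and $\langle\cdot\rangle$ be the free energy and the Gibbs average of $e^{n\Phi(\bT^\circ)}d\nu_n$, and let $y(\omega):=\nabla\Phi(\bT^\circ(\omega))$. These objects are measurable with respect to $\mathcal G:=\sigma(\cF_{i-1},(\wt D_j)_{j>i})$. Set $\chi(t):=(t-\E Y_0)^2/(1+(t-\E Y_0)^2)$. As $D_i$ and $\wt D_i$ are bounded, Taylor expansion of $\Phi$ and $\chi$ gives
\begin{equation}\label{eq:swap}
\chi(Y_i)-\chi(Y_{i-1})=\frac{\chi'(Y^\circ)}n\Big(\log\langle e^{y\cdot D_i}\rangle-\log\langle e^{y\cdot\wt D_i}\rangle\Big)+O(n^{-2}).
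\end{equation}
For each integer $k\ge1$, writing $\omega_1,\dots,\omega_k$ for independent replicas,
\[
\E\big[\langle e^{y\cdot D_i}\rangle^k\mid\mathcal G\big]=\Big\langle\E\Big[\prod_{l\le k}e^{y(\omega_l)\cdot D_i(\omega_l)}\,\Big|\,\mathcal G\Big]\Big\rangle .
\]
Given $\mathcal G$, the product is a function of boundedly many local fields at site $i$, with bounded supremum norm and Lipschitz constant. The law of these fields given $\mathcal G$ is their law given $\cF_{i-1}$, while $\wt D_i$ is independent of $\mathcal G$. By Lemma \ref{lem:clt}(i), replacing $D_i$ by $\wt D_i$ changes the last display by $o(1)$ in $L^1$, uniformly in $i$.

Both Gibbs averages in \eqref{eq:swap} lie in a fixed compact subset of $(0,\infty)$, on which the logarithm is a uniform limit of polynomials. Hence \eqref{eq:swap} has expectation $o(1/n)$, uniformly in $i$. Summing gives $\E\chi(Y_n)-\E\chi(Y_0)\to0$. The variable $Y_0$ is a function of the independent processes $\wt D_1,\dots,\wt D_n$, with differences $O(1/n)$. So $\mathrm{Var}(Y_0)\to0$ and $\E\chi(Y_0)\to0$. Therefore $\E\chi(Y_n)\to0$, and $Y_n-Y_0\toP0$.

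\emph{(ii)} Let $\nu_n$ be uniform on a subset of $\Omega_n$ that is $\vep$-dense for $|\cdot|_p$ and has at most $e^{C_\vep n}$ points. W.h.p.\ the maps $\bT$ and $\wt\bT$ are bounded and $C$-Lipschitz on $\Omega$. Apply (i) to $b\Phi$ and divide by $b$. Then let $n\to\infty$, $b\to\infty$ and $\vep\to0$, in that order. \qed

\subsection{Proof of Theorem \ref{thm:parisi}}
\emph{(i)} Since $p>v$, the pattern is $\ell^p$-tough. So w.h.p.\ both $|\HH_n(x)|$ and $|\wt\HH_n(x)|$ are at most $Cn|x|_p^v$ for all $x\in\R^n$. Choose $K_0$ with $\mu^{\otimes n}(K_0B_p)\ge1/2$ for all $n$. The set $K_0B_p$ contributes at least $\frac12e^{-C|\beta|K_0^vn}$ to either partition function. For large $K$, the complement of $KB_p$ contributes at most
\[
\int_{|x|_p>K}e^{\delta n|x|_p^p/2}\,d\mu^{\otimes n}\le e^{-\delta nK^p/2}\Big(\int e^{\delta|x|^p}d\mu\Big)^n ,
\]
which is negligible in comparison. We may thus condition $\mu^{\otimes n}$ on $KB_p$. Apply Theorem \ref{thm:equiv}(i) to the image of this measure under $x\mapsto(x/K,\dots,x/K)$, with a linear $\Phi$. This proves the first claim, and Lemma \ref{lem:gauss} gives the second.

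\emph{(ii)} For $\Lambda\ge2$, put $\eta:=e^{-\Lambda^{2v}/2}$ and
\[
\mu:=\tfrac{1-\eta}2(\delta_1+\delta_{-1})+\tfrac\eta2(\delta_\Lambda+\delta_{-\Lambda}).
\]
By \eqref{eq:cov}, the Gaussian $v$-spin Hamiltonian has variance at most $n|x|_2^{2v}\le\sum_ix_i^{2v}$. Jensen's inequality then gives
\[
\mathcal P(\pm1,\mu)\le\log\int e^{x^{2v}/2}d\mu\le\log3 .
\]
Since $H$ is not tough, either $\kappa(H)\ge2$, or $\kappa(H-S)\ge|S|+1$ for some $S\neq\emptyset$. In both cases, Lemma \ref{lem:low} shows that with probability at least $c$, the maximum of $|\HH_n|$ over $[-\Lambda,\Lambda]^v\times[-1,1]^{n-v}$ is at least $c\Lambda n$. Here $c$ does not depend on $\Lambda$. By multilinearity the maximum is attained at a corner, and each corner has $\mu^{\otimes n}$-mass at least $4^{-n}\eta^v$. On this event,
\[
\max\{F_n(1),F_n(-1)\}\ge c\Lambda-\log4-o(1).
\]
For large $\Lambda$, it follows that \eqref{eq:parisi} cannot hold at both $\beta=1$ and $\beta=-1$. \qed

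\section{Proof of Results from Section \ref{sec:ex}}\label{sec:pfex}
\begin{proof}[Proof of Theorem \ref{thm:graphon}]
For a spanning subgraph $F\subseteq H$ and $S\subseteq V$, put
\[
r(F,S):=v+|S|-\kappa(F-S)=2|S|+\sum_C(|C|-1),
\]
where $C$ runs over the components of $F-S$. Each edge of $F$ meets $S$ or lies in one component. Therefore
\begin{equation}\label{eq:dens}
e(F)\le\Delta|S|+\varrho(H)\sum_C(|C|-1)\le\frac{d_H}2\,r(F,S).
\end{equation}
Expand $\U_n(x;Q_n)=\U_n(x;A_n)+\sum_F\U_n^F(x)$, where the non-empty edge set of $F$ records which edges carry $\sigma_nJ$. Apply Lemma \ref{lem:up}(i) to $F$, with the product of the remaining entries of $A_n$ as the weight. For fixed $K$, this gives
\begin{equation}\label{eq:UF}
\E\sup_{|x|_\infty\le K}|\U_n^F(x)|\le(\log n)^C\,\sigma_n^{e(F)}\max_Sn^{-r(F,S)/2}.
\end{equation}

\emph{(i)} By \eqref{eq:dens}, the right side of \eqref{eq:UF} tends to $0$ for every $F$. The claim follows from \cite[Proposition 1.1]{BDM} applied to $A_n$.

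\emph{(ii)} We choose $F$ and $S$ with $e(F)=d_H\,r(F,S)/2>0$. If $d_H=\Delta$, let $F$ be a star with $\Delta$ edges and let $S$ be its center. Otherwise, let $F$ be a connected subgraph attaining $\varrho(H)$ and let $S=\emptyset$. In both cases add isolated vertices to make $F$ spanning. Apply Lemma \ref{lem:low} with $\Lambda=1$ on $k$ disjoint groups of sites. With probability at least $1-(1-c)^k$, we get $\sup_{B_\infty}|\U_n(\cdot\,;Q_n)|\ge c_k(\sigma_nn^{-1/d_H})^{e(F)}$. So this supremum tends to infinity in probability.

Let $b$ be the mean of $\mu$, and choose $\delta>0$ such that $I$ is bounded on $[b-\delta,b+\delta]$. Use the Gibbs variational principle with a product of exponential tilts of $\mu$. By multilinearity,
\[
Z_n(\pm\theta)\ge\pm\theta\,\U_n(y;Q_n)-C\qquad\text{for all }y\in[b-\delta,b+\delta]^n .
\]
For $x\in B_\infty$, the polynomial $t\mapsto\U_n(b\mathbf 1+tx;Q_n)$ has degree at most $v$, and its coefficient of $t^v$ is $\U_n(x;Q_n)$. Its oscillation on $[-\delta,\delta]$ is therefore at least $c|\U_n(x;Q_n)|$. Hence $Z_n(\theta)+Z_n(-\theta)\ge c|\theta|\sup_{B_\infty}|\U_n(\cdot\,;Q_n)|-2C$.

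\emph{(iii)} Since $\Delta<d_H$, we have $e(F)<d_H\,r(F,S)/2$ whenever $S\ne\emptyset$. For $S=\emptyset$, equality forces each component of $F$ to be a single vertex or $H$ itself. So by \eqref{eq:UF}, all terms with $F\ne H$ are negligible.

Next, $e(H)=d_H(v-1)/2$. Thus \eqref{eq:dens} with $F=H$ gives $\kappa(H-S)\le|S|+1$, with strict inequality for $S\neq\emptyset$. This says that $H$ is tough. The same identity gives $n\theta\U_n^H=(\beta+o(1))\HH_n$, and the $o(1)$ can be dropped by Theorem \ref{thm:norm}(iii). Now apply Theorem \ref{thm:equiv}(i), after rescaling, to the probability measure proportional to $e^{n\theta\U_n(x;A_n)}d\mu^{\otimes n}$. Lemma \ref{lem:gauss} identifies the limit.
\end{proof}

\section{Proof of Main Lemmas}\label{sec:lem}
We use a standard moment bound. Let $k\ge2$, and let $Y$ be a real multilinear polynomial of degree at most $d$, with coefficients $(y_U)$, in independent centered variables whose $L^k$ norms are at most $b$, where $b\ge1$. Then
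\begin{equation}\label{eq:hyp}
\|Y\|_{L^k}\le(b\sqrt k)^d\Big(\sum_Uy_U^2\Big)^{1/2}.
\end{equation}
This follows by induction on the number of variables from the inequality $\|X+X'\|_{L^k}^2\le\|X\|_{L^k}^2+(k-1)\|X'\|_{L^k}^2$, valid when $\E[X'|X]=0$ \cite{Rio}. For multilinear polynomials of bounded degree in $J$, the case $k=4$ and the Paley--Zygmund inequality give
\begin{equation}\label{eq:pz}
\P\big(|Y|\ge\tfrac12\|Y\|_{L^2}\big)\ge c .
\end{equation}

\subsection{Proof of Lemma \ref{lem:up}}
\emph{Step 1: Networks.} We enlarge the class of forms so that it is closed under the elimination of a vertex. A \emph{network} on a finite set $V'$ consists of a list of subsets of $V'$, each declared \emph{frozen} or \emph{Gaussian}, and a family of deterministic weights $w:[n]^{V'}\to[-1,1]$. Repeated sets and empty sets are allowed. Each listed set $e$ carries an array $\zeta^e$ indexed by $[n]^e$. All entries of all arrays are independent and centered, and satisfy $\|\zeta\|_{L^k}\le k^C$ for $k\ge2$. The Gaussian arrays have standard normal entries. Our networks will have at most $v$ vertices, $e(H)+v$ sets and $n^v$ weights. For integers $\br=(r_a)_{a\in V'}$, put
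\[
N(\br):=\max_{w,\bx}\Big|\sum_{\bi\in[n]^{V'}}w(\bi)\prod_ax^a_{i_a}\prod_e\zeta^e(\bi_e)\Big|,
\]
where $x^a\in\{0,\pm1\}^n$ has at most $r_a$ non-zero entries. By multilinearity, allowing entries in $[-1,1]$ does not change the maximum.

For a random variable $X\ge0$, let $[X]_r$ be obtained by first taking the $L^{r+1}$ norm over the Gaussian arrays, and then the expectation over the frozen arrays. If there are $\gamma$ Gaussian sets, then
\begin{equation}\label{eq:A}
[N(\br)]_{2r}\le2^{\gamma/2}\,[N(\br)]_r\qquad(r\ge1).
\end{equation}
Indeed, let $\mathsf T$ be the Ornstein--Uhlenbeck operator with correlation $2^{-1/2}$. Each sum in the definition of $N$ is an eigenfunction of $\mathsf T$ with eigenvalue $2^{-\gamma/2}$. Hence $2^{-\gamma/2}N\le\mathsf TN$. By Nelson's theorem \cite{Nel}, $\mathsf T$ is a contraction from $L^{r+1}$ to $L^{2r+1}$.

\emph{Step 2: Eliminating one vertex.} Let $a\in V'$, and let $B$ be the union of the sets containing $a$, with $a$ removed. To \emph{contract} $a$, delete $a$ and all sets containing it, add one Gaussian set $B$, and use as weights the functions $w(i,\cdot)$, $i\in[n]$. Denote by $N'$ the maximum for the contracted network, with support sizes $(r_b)_{b\neq a}$.

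Suppose that $r:=r_a=\max_br_b$ lies in $[1,n]$, and let $\br^-$ be $\br$ with $r_a$ replaced by $\lfloor r/2\rfloor$. We claim that
\begin{equation}\label{eq:B}
[N(\br)]_r\le[N(\br^-)]_r+(\log n)^C\sqrt r\,[N']_r+1 .
\end{equation}

To prove this, let $o=(w,(x^b)_{b\ne a})$. There are at most $e^{Cr\log n}$ choices of $o$. The sum in the definition of $N(\br)$ equals $\sum_ix_i^aY_{i,o}$, where
\[
Y_{i,o}=\sum_{\mathbf j\in[n]^B}M_{i,o}(\mathbf j)\prod_{e\ni a}\zeta^e(i,\mathbf j_{e\setminus a}),
\]
and $M_{i,o}$ depends only on the arrays of the sets not containing $a$. Condition on those arrays. For fixed $o$, the variables $Y_{i,o}$ are then independent in $i$, and different $\mathbf j$ give different monomials. Write $\|M_{i,o}\|_{\rm F}$ for the Euclidean norm, and call $i$ \emph{bad} for $o$ if $|Y_{i,o}|>(\log n)^{C_1}\|M_{i,o}\|_{\rm F}$. By \eqref{eq:hyp} with $k=\log^2n$, this has probability at most $e^{-\log^2n}$ if $C_1$ is large. Let $\mathcal B$ be the event that some $o$ has more than $r/2$ bad indices. Then
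\[
\P(\mathcal B)\le e^{Cr\log n}\big(ne^{-\log^2n}\big)^{r/2}\le e^{-r\log^2n/4}.
\]
The triangle inequality gives $\|N(\br)\|_{L^{4r}}\le n^C$. By Jensen's and H\"older's inequalities,
\[
[N(\br)\mathbf 1_{\mathcal B}]_r\le n^C\,\P(\mathcal B)^{1/(4r)}\le1 .
\]
Outside $\mathcal B$, we split $x^a$ into its bad coordinates and the others, and obtain
\[
N(\br)\le N(\br^-)+r(\log n)^{C_1}\max_{i,o}\|M_{i,o}\|_{\rm F}.
\]
Let $\zeta^B$ be the new Gaussian array, so that $N'=\max_{i,o}|\langle M_{i,o},\zeta^B\rangle|$. A standard Gaussian has $L^{r+1}$ norm at least $c\sqrt r$. Therefore $\max_{i,o}\|M_{i,o}\|_{\rm F}\le Cr^{-1/2}\|N'\|_{L^{r+1}(\zeta^B)}$. Applying $[\cdot]_r$ proves \eqref{eq:B}.

\emph{Step 3: Iteration.} Put $t:=\lfloor\log_2n\rfloor$. Start from a network on $V$ with frozen sets $E$, no Gaussian sets, one weight, and sizes $r_a=2^{l_a}$ with $0\le l_a\le t$. By induction, after a set $D\subseteq V$ has been contracted, there is exactly one Gaussian set for each component of the adjacency graph on $D$. It consists of the neighbors of that component outside $D$.

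We go through the levels $s=t,t-1,\dots,0$. At level $s$, all sizes are at most $2^s$ and we use the norm $[\cdot]_{2^s}$. Apply \eqref{eq:B} in turn to each vertex of size $2^s$. Each application creates two branches, in which the vertex is respectively halved or contracted. If $s\ge1$, we then pass to level $s-1$ by \eqref{eq:A}.

A branch in which some size reaches $0$ ends with the value $0$. Any other branch is determined by the levels $k_a\in\{0,\dots,l_a\}$ at which the vertices are contracted. It ends with a network on the empty set. The maximum for that network is at most the absolute value of a product of independent standard Gaussians, so its norm $[\cdot]_1$ is at most $1$. Put $S_s:=\{a:k_a<s\}$. Along the branch, the contractions contribute
\[
(\log n)^C\prod_a2^{k_a/2}=(\log n)^C\prod_{s=1}^t2^{(v-|S_s|)/2},
\]
and the applications of \eqref{eq:A} contribute $\prod_{s=1}^t2^{\kappa(H-S_s)/2}$.

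There are at most $(t+1)^v$ such branches, each with at most $v(t+1)$ applications of \eqref{eq:B}. Every application lies on one of them. As all factors are at least $1$, each additive term in \eqref{eq:B} contributes at most the full factor of a branch through it. We conclude that
\begin{equation}\label{eq:multi}
\E N(\br)\le(\log n)^C\max_{0\le k_a\le l_a}\ \prod_{s=1}^t2^{(v-|S_s|+\kappa(H-S_s))/2}.
\end{equation}

\emph{Step 4: Return to $T$.} Color the sites independently and uniformly with the elements of $V$. Then $n^{(v+1)/2}T$ is $v^v$ times the average, over colorings, of the sum restricted to those $\phi$ that send each $a$ to a site of color $a$. For a fixed coloring, different edges of $H$ use disjoint families of variables. The restricted sum is thus a network sum, with the restriction included in the weight. Consequently, \eqref{eq:multi} also bounds the expected maximum of $n^{(v+1)/2}|T|$ over vectors $x^a\in B_\infty$ with at most $2^{l_a}$ non-zero entries.

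Split $x^a\in B_p$ into $t+1$ pieces, where piece $l$ contains the entries whose rank in decreasing absolute value lies in $[2^l,2^{l+1})$. Piece $l$ has at most $2^l$ non-zero entries, each at most $2\cdot2^{(t-l)/p}$ in absolute value. If $k_a\le l_a$ for all $a$, then
\[
\prod_a2^{(t-l_a)/p}\le\prod_a2^{(t-k_a)/p}=\prod_{s=1}^t2^{|S_s|/p}.
\]
Summing \eqref{eq:multi} over the choices of pieces gives
\[
\E\|T\|_p\le(\log n)^C\max_{(k_a)}\ \prod_{s=1}^t2^{\frac12[\kappa(H-S_s)-(1-2/p)|S_s|-1]}.
\]
Each bracket is at most $s_p(H)-1$, which proves (i).

Now let $H$ be $\ell^p$-tough. The bracket is $0$ when $S_s=\emptyset$, and otherwise it is at most $-\eta$ for a constant $\eta>0$. If $x^a$ is sparse, then only pieces with $2^{l_a}\le n/L_n$ occur. So $a\in S_s$ for at least $\log_2L_n-1$ values of $s$. The bound becomes $(\log n)^CL_n^{-\eta/2}$, which tends to $0$. This proves (ii). \qed

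\subsection{Proof of Lemma \ref{lem:low}}
Denote the maximum by $R(J)$, and put $m:=\lfloor n/v\rfloor-1$. Choose disjoint sets $I_a\subseteq[n]$, $a\in V$. For $a\in S$, let $I_a$ be a single site of $[v]$. For $a\notin S$, let $I_a$ consist of $m$ sites outside $[v]$. Let $x^a$ be a vector in the box that is supported on $I_a$. Multiply $P(\sum_a\epsilon_ax^a)$ by $\prod_a\epsilon_a$ and average over the signs $\epsilon_a$. The result is
\[
P^\circ(\bx;J):=\sum_{\bi\in\prod_aI_a}\ \prod_ax^a_{i_a}\sum_\rho\prod_{e\in\rho(E)}Q_{\bi(e)},\qquad\text{and}\qquad|P^\circ(\bx;J)|\le R(J).
\]
Here $\rho$ runs over the permutations of $V$, and $\bi(e):=\{i_a:a\in e\}$.

Call $(J_{\bi(e)})_\bi$ the block of $e\subseteq V$. Let $J'$ be an independent copy of $J$. For $U\subseteq E(F)$, let $J^U$ agree with $J$ on the blocks of $E(F)\setminus U$, and with $J'$ elsewhere. For $\bx$ depending on $J$ only, put $D:=\sum_U(-1)^{|U|}P^\circ(\bx;J^U)$. The terms with $\rho(E)\not\supseteq E(F)$ cancel, and we get
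\[
\E[D\mid J]=\sigma^{e(F)}Y,\qquad Y:=\sum_\bi w(\bi)\prod_ax^a_{i_a}\prod_{e\in E(F)}J_{\bi(e)},
\]
where $w(\bi):=\sum_{\rho:\,\rho(E)\supseteq E(F)}\prod_{e\in\rho(E)\setminus E(F)}A_{\bi(e)}$. Under either hypothesis, $c\le w\le C$.

We now choose $\bx$. In each component $\Gamma$ of $F-S$, pick a vertex $a_\Gamma$. For $i\in I_{a_\Gamma}$, let
\[
Y_i^\Gamma:=\sum_{\bi_\Gamma:\ i_{a_\Gamma}=i}\ \prod_{e\in E(F):\ e\cap\Gamma\ne\emptyset}J_{\bi(e)},\qquad x_i^{a_\Gamma}:=\operatorname{sign}Y_i^\Gamma .
\]
On $I_a$, set $x^a=\Lambda$ for $a\in S$, and $x^a=1$ for all remaining vertices. Let $\varsigma$ be the sign of the product of $J_{\bi(e)}$ over the edges $e\subseteq S$ of $F$. By \eqref{eq:pz}, $\E|Y_i^\Gamma|\ge cm^{(|\Gamma|-1)/2}$.

The construction is symmetric under permutations within each $I_a$. So, apart from the factor $w(\bi)$, all terms of $\varsigma Y$ have the same expectation. When $w\equiv1$, the sum factorizes into independent non-negative factors. Writing $\kappa:=\kappa(F-S)$, we obtain
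\[
\E[\varsigma Y]\ge c\Lambda^{|S|}\prod_\Gamma\sum_i\E|Y_i^\Gamma|\ge c\,b_n,\qquad b_n:=\Lambda^{|S|}m^{(v-|S|+\kappa)/2}.
\]
The triangle inequality over the indices $(i_{a_\Gamma})_\Gamma$, together with orthogonality in the other indices, gives
\[
\|Y\|_{L^2}\le C\Lambda^{|S|}m^\kappa m^{(v-|S|-\kappa)/2}=Cb_n.
\]
By the Paley--Zygmund inequality, $\P(|Y|\ge cb_n)\ge c$. Given $J$, the variable $D$ is a multilinear polynomial in $J'$ whose $L^2$ norm is at least $\sigma^{e(F)}|Y|$. Hence \eqref{eq:pz} yields $\P(|D|\ge c\sigma^{e(F)}b_n)\ge c$. Finally, $|D|\le\sum_UR(J^U)$, and each $R(J^U)$ has the law of $R(J)$. A union bound over $U$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:clt}}
Take probes $\tau_j=(H_j,a_j,\bx_j)$, $j\le k$. Let $\mathcal V$ be the disjoint union of the sets $V(H_j)\setminus\{a_j\}$, and let $N:=|\mathcal V|$. The product $\prod_jm_i^{\tau_j}$ is a sum over tuples $\boldsymbol\phi=(\phi_1,\dots,\phi_k)$ that send every root to $i$, and send $\mathcal V$ into $[i-1]$. The \emph{type} of $\boldsymbol\phi$ is the partition $\Pi$ of $\mathcal V$ into blocks with equal images. A block contains at most one vertex of each $H_j$.

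The \emph{multiplicity} of an edge is the number of copies that use its image. It is determined by $\Pi$. A \emph{root edge} is an edge of some $H_j$ that contains $a_j$. Call $\Pi$ \emph{closed} if every root edge has multiplicity at least $2$. Call it \emph{paired} if the copies split into identical pairs, with different pairs meeting only at $i$. Write $x_{\boldsymbol\phi}$ for the product of the $N$ spin factors, and put
\[
\Sigma_\Pi:=n^{-N/2}\sum_{\boldsymbol\phi\text{ of type }\Pi}x_{\boldsymbol\phi}\prod_j\prod_{e\in E(H_j):\,a_j\notin e}J_{\phi_j(e)},\qquad
\Sigma_\Pi^0:=n^{-N/2}\sum_{\boldsymbol\phi\text{ of type }\Pi}x_{\boldsymbol\phi}.
\]

\begin{lmm}\label{lem:count}
Fix $k$. W.h.p., for all $i$, all probes and all closed types $\Pi$,
\[
\big|\Sigma_\Pi-\mathbf 1\{\Pi\text{ is paired}\}\,\Sigma_\Pi^0\big|\le n^{-2/5}.
\]
\end{lmm}

\begin{proof}
A non-root edge of multiplicity $d$ contributes a factor $J_u^d=\E J_u^d+(J_u^d-\E J_u^d)$. Expand the product. Then $\Sigma_\Pi$ becomes a bounded linear combination of forms as in Lemma \ref{lem:up}, up to normalization. Each is indexed by a pattern $G$ whose vertices are the blocks of $\Pi$ and whose edges are those given the centered factor. Since $\E J_u=0$, every non-root edge of multiplicity one belongs to $G$. The vectors attached to the blocks are bounded by $L_n^N$, and the restriction to $[i-1]$ can be absorbed into them. By Lemma \ref{lem:up}(i), the term indexed by $G$ is w.h.p.\ at most
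\[
n^{(|\Pi|+s_\infty(G)-N)/2+o(1)},
\]
uniformly in $i$ and in the probes. If $\Pi$ is paired and $G$ has no edges, the term equals $\Sigma_\Pi^0$. It therefore suffices to show, for every set $S$ of blocks, that
\begin{equation}\label{eq:key}
\kappa(G-S)\le N-|\Pi|+|S|,
\end{equation}
with equality only if $\Pi$ is paired and $G$ has no edges.

Let $S_j$ be the set of vertices of $H_j$ that lie in blocks of $S$. The right side of \eqref{eq:key} equals
\begin{equation}\label{eq:budget}
\sum_{B\in\Pi\setminus S}(|B|-1)+\sum_j|S_j| .
\end{equation}
The first sum bounds the number of components of $G-S$ that contain a block of size at least $2$.

Suppose a vertex of $H_j$ forms a block by itself. Then all its edges have multiplicity one. As $\Pi$ is closed, none of them is a root edge, so they all belong to $G$. It follows that a component of $G-S$ made of singleton blocks is a component of some $H_j-S_j$, and does not contain $a_j$. For each $j$, there are at most $\kappa(H_j-S_j)-1$ of these. By toughness, this number is $0$ if $S_j=\emptyset$, and at most $|S_j|-1$ otherwise. Comparing with \eqref{eq:budget} proves \eqref{eq:key}.

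Assume that equality holds. Then $S=\emptyset$, and each component of $G$ contains exactly one non-singleton block, which has size $2$. Suppose some $H_j$ has singleton vertices, and let $\Gamma$ be a component of the adjacency graph that they induce. The neighbors of $\Gamma$ separate it from $a_j$. By toughness, there are at least two of them. They lie in distinct non-singleton blocks within one component of $G$, which is a contradiction.

So all blocks have size $2$, and $G$ has no edges. Hence every edge, root or not, has multiplicity $2$. Adjacent vertices of $H_j-a_j$ therefore share their blocks with the same other copy. By toughness $H_j-a_j$ is connected, so this copy is the same for all vertices of $H_j-a_j$. The two copies then have the same edges, and $\Pi$ is paired.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
\emph{(i)} The variables on the root edges are independent of $\cF_{i-1}$, and all other variables are $\cF_{i-1}$-measurable. Thus $\E[\prod_jm_i^{\tau_j}\mid\cF_{i-1}]=\sum_\Pi c_\Pi\Sigma_\Pi$, where the constant $c_\Pi$ vanishes unless $\Pi$ is closed, and equals $1$ if $\Pi$ is paired.

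In the Gaussian model, $\E\prod_jg_{\phi_j}$ vanishes unless each copy occurs an even number of times. If this happens and the type is paired, the expectation is $1$. If the type is not paired, there are fewer than $N/2$ blocks, and $|\Sigma_\Pi^0|\le L_n^N/n$. By Lemma \ref{lem:count}, for each fixed $k$ we have w.h.p.
\[
\E\Big[\prod_{j\le k}m_i^{\tau_j}\,\Big|\,\cF_{i-1}\Big]-\E\prod_{j\le k}\wt m_i^{\tau_j}=O(n^{-2/5}),
\]
uniformly in $i$ and in the probes. Probes may be repeated, so this covers all mixed moments. The centered Gaussian laws on $\R^k$ with bounded variances form a compact set, and each is determined by its moments. Hence, for each $\delta>0$, a law is within $\delta$ of such a Gaussian in $d_{\rm BL}$ once finitely many of its moments are close enough to the Gaussian ones. This proves (i).

\emph{(ii)} Let $e_1,\dots,e_d$ be the root edges of $H$. Then
\[
m_i^\tau=\sum_{u_1,\dots,u_d}M(u_1,\dots,u_d)J_{u_1}\cdots J_{u_d},
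\]
where $M(u_1,\dots,u_d)$ collects the terms of \eqref{eq:field} with $\phi(e_l)=u_l$ for all $l$. The tensor $M$ is $\cF_{i-1}$-measurable, and vanishes when two indices coincide. For $\emptyset\ne U\subsetneq[d]$, let $M_U$ be its flattening with row indices in $U$. We use the following consequence of the subgaussian chaos inequality of Adamczak and Wolff \cite[Theorem 1.4]{AW}. Conditionally on $\cF_{i-1}$, for all $k\ge2$,
\begin{equation}\label{eq:AW}
\|m_i^\tau\|_{L^k}\le C\sqrt k\,\|M\|_{\rm F}+Ck^{d/2}\max_U\|M_U\|_{\rm op},
\end{equation}
where the last term is absent if $d=1$.

The quantity $\|M\|_{\rm F}^2$ is a sum of terms $\Sigma_\Pi$ over closed types of two copies. For paired types, $|\Sigma^0_\Pi|\le1$ by the Cauchy--Schwarz inequality. So Lemma \ref{lem:count} gives $\|M\|_{\rm F}\le C$.

Next, $\|M_U\|_{\rm op}^4\le\operatorname{tr}\big((M_UM_U^\top)^2\big)$. This trace is the sum of $\Sigma_\Pi$ over the types of four copies that satisfy
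\[
\phi_1(e_l)=\phi_2(e_l),\ \ \phi_3(e_l)=\phi_4(e_l)\quad(l\in U),\qquad
\phi_2(e_l)=\phi_3(e_l),\ \ \phi_4(e_l)=\phi_1(e_l)\quad(l\notin U).
\]
These types are closed. They are not paired, because the first copy meets both the second and the fourth away from $i$. Hence $\|M_U\|_{\rm op}\le Cn^{-1/10}$.

Both bounds hold w.h.p.\ for all $i$ and $\tau$ simultaneously. Then \eqref{eq:AW} gives $\|\bar m_i^\tau\|_{L^k}\le C\sqrt k$ for $2\le k\le L_n^2$. For $k>L_n^2$ the same bound holds because $\bar m_i^\tau\le L_n$. Expanding the exponential proves (ii).
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:gauss}}
We recall \cite[Theorem 1.1]{Chen}. Let $P_1$ be a compactly supported probability measure on $\R^D$. Let $\mathsf H_N$ be a centered Gaussian process on $\R^{D\times N}$ with covariance $N\Xi(ss'^\top/N)$. Assume that $\Xi$ is smooth and invariant under transposition, that $\Xi(0)=0$, and that on the positive semidefinite cone $\Xi$ is convex and $\Xi,\nabla\Xi$ are increasing. Let $\mathsf u:\R^D\to\R^d$ be measurable and bounded on the support of $P_1$, and let $\mathsf G$ be locally Lipschitz. Then
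\[
\frac1N\E\log\int e^{\mathsf H_N(s)-\frac N2\Xi(ss^\top/N)+N\mathsf G(\frac1N\sum_i\mathsf u(s_i))}dP_1^{\otimes N}\to\sup_m\inf_{\boldsymbol\pi,y}\big\{\mathsf P(\boldsymbol\pi,y)-m\cdot y+\mathsf G(m)\big\}.
\]
Here $\boldsymbol\pi$ runs over the left-continuous increasing paths of positive semidefinite matrices, and
\[
\mathsf P(\boldsymbol\pi,y):=\E\log\iint e^{\mathbf z(\alpha)\cdot s-\frac12\nabla\Xi(\boldsymbol\pi(1))\cdot ss^\top+y\cdot\mathsf u(s)}dP_1(s)\,d\mathfrak R(\alpha)+\frac12\int_0^1\big(\boldsymbol\pi\cdot\nabla\Xi(\boldsymbol\pi)-\Xi(\boldsymbol\pi)\big),
\]
where $\mathbf z$ is centered Gaussian with covariance $\nabla\Xi(\boldsymbol\pi(\alpha\wedge\alpha'))$.

The first claim of the lemma is the case $\theta=0$ of the following argument. By Gaussian concentration, it suffices to find the limit of the expectation. The counting lemma \cite{Lov} shows that $G_W(f)$ is Lipschitz in $W$ for the cut norm, uniformly over bounded $f$ and bounded kernels. So we may replace $\U_n(x;A_n)$ by $G_W(x_{\lceil n\cdot\rceil})$, and assume that $W$ is a step function on $D$ equal intervals. By \eqref{eq:cov} and Gaussian interpolation, at a cost $O(1/n)$ we may also assume that $n=DN$ and that the covariance is exactly $n\xi(x\cdot y/n)$.

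Form $N$ vector spins, each containing one site from each interval. Apply the theorem with
\[
P_1=\mu^{\otimes D},\quad\Xi(A)=D\,\xi\Big(\frac{\operatorname{tr}A}D\Big),\quad\mathsf u(s)=\Big(s,\frac{s\cdot s}D\Big),\quad\mathsf G(f,q)=D\Big(\theta G_W(f)+\frac{\xi(q)}2\Big),
\]
where $f\in\R^D$ is identified with a step function. Put $\pi:=\operatorname{tr}\boldsymbol\pi/D$. Then $\nabla\Xi(\boldsymbol\pi)=\xi'(\pi)\,\mathrm{Id}$, so the coordinates of $\mathbf z$ are independent copies of $z^\pi$. The recursive formula for cascades \cite[Theorem 2.9]{Pan} is additive over independent coordinates. For $y=(h,D\lambda)$, it gives
\[
\frac1D\mathsf P(\boldsymbol\pi,y)=\frac1D\sum_{j=1}^D\Psi_\pi(h_j,\lambda)+\frac{v-1}2\int_0^1\xi(\pi(s))\,ds,
\]
first for step paths, and then for all paths by continuity. The infimum is $-\infty$ if $q<0$, or if $f$ leaves the convex hull of the support of $\mu$. We thus obtain the claimed formula with $f$ and $h$ restricted to step functions.

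It remains to remove this restriction. If $f$ is a step function, then averaging $h$ over the intervals does not increase the functional, because $\Psi_\pi$ is convex in $h$. So the restriction on $h$ has no effect. For a general $f$, let $\bar f$ be its average over the intervals. Then $G_W(f)=G_W(\bar f)$, and restricting $h$ to step functions shows that $\cS_\beta(f)\le\cS_\beta(\bar f)$. So the restriction on $f$ has no effect either. \qed

\end{document}
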